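\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[colorlinks=true,allcolors=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ctw}{\operatorname{ctw}}
\newcommand{\mdim}{\operatorname{dim}}
\newcommand{\MD}{\textnormal{\textsc{Metric Dimension}}}
\newcommand{\VC}{\textnormal{\textsc{Vertex Cover}}}

\title{A Simpler Hardness Proof for Metric Dimension\\ on Graphs of Bag-Connected Treewidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MD{} asks for the fewest vertices of a graph from which all vertices can be identified by their distances.
Chakraborty, Ordyniak, and Siebertz showed that it is NP-complete on planar graphs that have treewidth and bag-connected treewidth three, prefix-connected pathwidth at most four, and only induced cycles of length three and four.
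We give a simpler proof of their theorem.
We keep their encoding of \VC{} by ladders and replace the rest of the construction by one hub and two pairs of twins per ladder.
The analysis of unresolved pairs then comes down to a table with three rows, and all structural claims except the pathwidth bound follow from one induction.
\end{abstract}

\section{Introduction}

A vertex $z$ of a connected graph $G$ \emph{distinguishes} two vertices if they lie at different distances from $z$.
A set of vertices is \emph{resolving} if every pair of distinct vertices is distinguished by one of its members.
The least size of such a set is the \emph{metric dimension} $\mdim(G)$, a parameter going back to Slater~\cite{Slater} and to Harary and Melter~\cite{HM}.
\MD{} is the problem of deciding, for a given graph $G$ and integer $k$, whether $\mdim(G)\le k$.

Although NP-complete~\cite[Problem GT61]{GJ}, the problem has polynomial algorithms on trees~\cite{KRR} and on outerplanar graphs~\cite{DPSV}.
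Small treewidth alone does not make it tractable.
After Bonnet and Purohit~\cite{BP} had shown W[1]-hardness for this parameter, Li and Pilipczuk~\cite{LP} obtained NP-hardness at treewidth $24$, and Benoit~\cite{Benoit} at treewidth two.

These results say nothing about the distances within a bag, and controlling those distances does help.
The problem is fixed-parameter tractable by tree-length plus maximum degree~\cite{BFGR}, and by treewidth on chordal graphs~\cite{BDP}.
The \emph{bag-connected treewidth} $\ctw(G)$, defined like treewidth but with connected bags~\cite{DM}, limits the size and the diameter of the bags at once.
Answering questions from~\cite{BP,BDP}, Chakraborty, Ordyniak, and Siebertz proved that even this restriction is not enough.

\begin{theorem}[{\cite[Theorem 1.1]{COS}}]\label{thm:main}
\MD{} remains NP-complete when the input graph $G$ is required to have the following five properties simultaneously.
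\begin{enumerate}
\setlength{\itemsep}{1pt}
\item It is planar.
\item Both $\tw(G)$ and $\ctw(G)$ equal three.
\item Its induced cycles have length at most four.
\item It has a tree decomposition of width three whose bags induce connected graphs of diameter at most two.
\item It has a prefix-connected path decomposition of width at most four.
\end{enumerate}
This is still true if decompositions as in items 4 and 5 are supplied with $G$.
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, the problem is not in XP for the parameter $\ctw$.
The same paper gives an FPT algorithm for bag-connected pathwidth, which we do not discuss.

We give a simpler proof of Theorem~\ref{thm:main}.
The plan of the reduction is that of~\cite{COS}.
Each vertex of a \VC{} instance becomes a ladder, all ladders start at one edge $pq$, and each edge of the instance becomes two markers at the same level of two ladders.
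Two forced landmarks per ladder tell the rails of different ladders apart, but not the markers.
The final count, the use of gluing for planarity and induced cycles, and the path decomposition along a ladder also come from~\cite{COS}.

What is new is how the forced landmarks are attached, and the verification that this allows.
In~\cite{COS}, each ladder carries eight auxiliary vertices, namely the midpoints of two crossing paths and two vertices with two leaves each.
Four more leaves force landmarks next to $p$ and $q$.
The proof tabulates the distances of all kinds of vertices from $p$ and $q$, and then works through the kinds for which these distances coincide.
We instead put a hub in the first cell of each ladder and attach two pairs of twins to it.
This saves work in three places.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item Every vertex outside the ladders is a forced landmark or is identified by the forced landmarks adjacent to it. No distances need to be computed for these vertices.
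\item A rail vertex reveals its own ladder, which is the only one whose two landmarks are equally far from it. The landmarks of any other ladder give its position. So we need neither the global landmarks nor the case analysis of coinciding distances.
\item The graph is glued along edges from triangles, four-cycles, copies of $K_4$, and five-vertex wheels. One induction proves properties 1--4, without listing a tree decomposition of the whole graph or finding a minor.
\end{itemize}
The only result we use without proof is the NP-completeness of \VC{}.

\section{Preliminaries}

All graphs are finite and simple.
We denote distances by $\dist(x,y)$, and $\dist(x,Y)$ is the distance from $x$ to a nearest vertex of the set $Y$.
Vertices chosen for a resolving set are called \emph{landmarks}.

Two adjacent vertices $x,y$ are \emph{twins} if all their other neighbors are the same.
A shortest path from a third vertex to $\{x,y\}$ can be made to end in either twin by changing its last edge, so no third vertex distinguishes them.
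A resolving set therefore contains $x$ or $y$.
This way of forcing a landmark is standard; see, for example,~\cite{HMPSW}.

For a graph $F$, let $\tau(F)$ be the least size of a \emph{vertex cover}, that is, of a vertex set meeting all edges.
\VC{}, the problem of deciding whether $\tau(F)\le k$ for given $F$ and $k$, is NP-complete~\cite[Problem GT1]{GJ}.

A \emph{tree decomposition} of $G$ assigns subsets of $V(G)$, called \emph{bags}, to the nodes of a tree, so that each edge lies within a bag and each vertex occupies the bags of a nonempty subtree.
Its \emph{width} is one less than the size of a largest bag.
Minimizing the width gives $\tw(G)$, and minimizing it over decompositions whose bags induce connected graphs gives $\ctw(G)\ge\tw(G)$.
If the tree is a path, with bags $B_1,\dots,B_r$ in this order, we speak of a \emph{path decomposition}.
It is \emph{prefix-connected} if $B_1\cup\dots\cup B_i$ induces a connected graph for each $i$.

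\section{The tail construction}

In this section we build the graph, determine which pairs the forced landmarks may miss, and see which vertices can distinguish those pairs.

Fix a graph $F$ with $n$ vertices and with edges $e_1,\dots,e_m$, where $m\ge1$ and hence $n\ge2$.
The graph $H_F$ consists of an edge $pq$ and, for each $a\in V(F)$, a \emph{tail} $T_a$ made of the following new vertices and edges (see Figure~\ref{fig:tail}).
\begin{itemize}
\setlength{\itemsep}{1pt}
\item The \emph{rail vertices} $u_1,\dots,u_m$ and $v_1,\dots,v_m$ form two paths $pu_1\cdots u_m$ and $qv_1\cdots v_m$. These are joined by the \emph{rungs} $u_hv_h$ for $1\le h\le m$.
\item For each $h$ with $a\in e_h$, a \emph{marker} $c_h$ is adjacent to $u_h$ and $v_h$.
\item A \emph{hub} $w$ is adjacent to $p,q,u_1,v_1$.
\item Four vertices $s,\bar s,t,\bar t$ complete the cliques $\{p,w,s,\bar s\}$ and $\{q,w,t,\bar t\}$.
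\end{itemize}
When the tail matters, we write $u_h^a$, $w^a$, and so on.
The index $h$ is the \emph{level} of $u_h$, $v_h$, and $c_h$.
The rail vertices and markers of $T_a$ form its \emph{ladder} $L_a$.
Note that $s^a,\bar s^a$ are twins, as are $t^a,\bar t^a$, and that level $h$ has exactly two markers, one for each end of $e_h$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=5.4mm,font=\small},
  lm/.style={vx,draw=blue!60!black,fill=blue!15},
  mk/.style={vx,draw=red!60!black,fill=red!12}]
  \node[vx] (p) at (0,2) {$p$};
  \node[vx] (q) at (0,-2) {$q$};
  \node[vx] (w) at (3,0) {$w$};
  \node[lm] (s) at (3.1,1.55) {$s$};
  \node[vx] (sb) at (2.15,1.1) {$\bar s$};
  \node[lm] (t) at (3.1,-1.55) {$t$};
  \node[vx] (tb) at (2.15,-1.1) {$\bar t$};
  \foreach \h/\x in {1/5,2/7,3/9,4/11} {
    \node[vx] (u\h) at (\x,2) {$u_{\h}$};
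    \node[vx] (v\h) at (\x,-2) {$v_{\h}$};
    \draw (u\h)--(v\h);
  }
  \node[mk] (c1) at (5.9,0) {$c_1$};
  \node[mk] (c3) at (9.9,0) {$c_3$};
  \draw[very thick] (p)--(q);
  \draw (p)--(u1)--(u2)--(u3)--(u4) (q)--(v1)--(v2)--(v3)--(v4);
  \draw (p)--(w)--(q) (u1)--(w)--(v1);
  \draw (p)--(s)--(w) (p)--(sb)--(w) (s)--(sb);
  \draw (q)--(t)--(w) (q)--(tb)--(w) (t)--(tb);
  \draw (u1)--(c1)--(v1) (u3)--(c3)--(v3);
\end{tikzpicture}
\caption{The tail of a vertex incident with $e_1$ and $e_3$, for $m=4$. All tails are attached to the thick edge. The landmarks $s,t$ are blue and the markers are red.}
\label{fig:tail}
\end{figure}

From the outside, a ladder is seen only through its first rung.

\begin{lemma}\label{lem:ladder}
Let $z\notin L_a$, and put $\alpha=\dist(z,u_1^a)$ and $\beta=\dist(z,v_1^a)$.
Then the vertices of $L_a$ satisfy
\[
\dist(z,u_h^a)=\alpha+h-1,\qquad
\dist(z,v_h^a)=\beta+h-1,\qquad
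\dist(z,c_h^a)=\min(\alpha,\beta)+h.
\]
\end{lemma}

\begin{proof}
A path from $z$ to $u_{h+1}$ contains $u_h$ or $v_h$.
In the first case its length is at least $\dist(z,u_h)+1$.
In the second case it is at least $\dist(z,v_h)+2\ge\dist(z,u_h)+1$, because $v_h$ is adjacent to $u_h$ but not to $u_{h+1}$.
Hence $\dist(z,u_{h+1})=\dist(z,u_h)+1$, and likewise on the other rail.
This gives the first two formulas by induction.
The third follows because the only neighbors of $c_h$ are $u_h$ and $v_h$.
\end{proof}

We now take one landmark from each pair of twins and let $S_0=\{s^a,t^a : a\in V(F)\}$.

\begin{lemma}\label{lem:forced}
If no member of $S_0$ distinguishes two distinct vertices, then they are the two markers of one level.
\end{lemma}

\begin{proof}
We try to recover a vertex from its distances to the members of $S_0$.
A member of $S_0$ is recognized by a distance of zero.
The other vertices outside the ladders are $p$, $q$, $w^a$, $\bar s^a$, and $\bar t^a$, and their neighbors in $S_0$ are, respectively,
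\[
\{s^b:b\in V(F)\},\qquad \{t^b:b\in V(F)\},\qquad \{s^a,t^a\},\qquad \{s^a\},\qquad \{t^a\}.
\]
These sets are nonempty and, since $n\ge2$, pairwise distinct.
Ladder vertices have no neighbor in $S_0$.
So every vertex outside the ladders can be recovered.

Consider the ladder $L_a$, and let $b\ne a$.
The pair $(\alpha,\beta)$ of Lemma~\ref{lem:ladder} is $(2,2)$ for both $s^a$ and $t^a$, thanks to the hub.
It is $(2,3)$ for $s^b$ and $(3,2)$ for $t^b$.
The lemma therefore gives the following distances.
\begin{center}
\begin{tabular}{@{}ccc@{}}
\toprule
Vertex & From $(s^a,t^a)$ & From $(s^b,t^b)$, $b\ne a$\\
\midrule
$u_h^a$ & $(h+1,h+1)$ & $(h+1,h+2)$\\
$v_h^a$ & $(h+1,h+1)$ & $(h+2,h+1)$\\
$c_h^a$ & $(h+2,h+2)$ & $(h+2,h+2)$\\
\bottomrule
\end{tabular}
\end{center}
The markers are the only ladder vertices at the same distance from all of $S_0$, and that distance determines their level.
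For a rail vertex, its own tail is the only one that reports two equal distances, and the report of any other tail determines its rail and level.
Thus everything can be recovered except the tail of a marker.
\end{proof}

To describe who can supply this last piece of information, let $R_a=L_a\cup\{w^a\}$ be the tail $T_a$ without its two pairs of twins.

\begin{lemma}\label{lem:markers}
Let $e_h=ab$.
The markers $c_h^a$ and $c_h^b$ are distinguished by $w^a$ and by $w^b$, but by no vertex outside $R_a\cup R_b$.
\end{lemma}

\begin{proof}
Every $z\notin R_a$ satisfies $\dist(z,\{u_1^a,v_1^a\})=\dist(z,\{p,q\})+1$.
Indeed, if $z$ is one of the four twins in $T_a$, then both sides are two.
Otherwise $z\notin T_a$, so every path from $z$ to the rung $u_1^av_1^a$ meets $\{p,q\}$, and each of $p,q$ has a neighbor on this rung.
By Lemma~\ref{lem:ladder},
\[
\dist(z,c_h^a)=\dist(z,\{p,q\})+h+1\qquad\text{for all }z\notin R_a.
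\]
The same holds for $b$, which proves the second claim.
It also gives $\dist(w^b,c_h^a)=h+2$, whereas $\dist(w^b,c_h^b)=h+1$ by Lemma~\ref{lem:ladder}.
The case of $w^a$ is symmetric.
\end{proof}

\section{The reduction}

We map an instance $(F,k)$ of \VC{} to $(H_F,2n+k)$.
Instances without edges are trivial, so we may assume $m\ge1$.
The graph $H_F$ has $2+n(2m+5)+2m$ vertices and can be built in polynomial time.
The next theorem shows that the two instances are equivalent.

\begin{theorem}\label{thm:dimension}
If $F$ has $n$ vertices and at least one edge, then $\mdim(H_F)=2n+\tau(F)$.
\end{theorem}

\begin{proof}
Let $S$ be a resolving set.
By Lemma~\ref{lem:markers}, the vertices $a$ for which $S$ meets $R_a$ form a vertex cover of $F$.
Moreover, $S$ meets each of the $2n$ pairs of twins.
These pairs and the sets $R_a$ are pairwise disjoint, so $|S|\ge 2n+\tau(F)$.

In the other direction, if $C$ is a vertex cover of $F$, then $S_0\cup\{w^a:a\in C\}$ is resolving by Lemmas~\ref{lem:forced} and~\ref{lem:markers}.
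It has $2n+|C|$ elements.
\end{proof}

\section{Structural properties of the construction}

It remains to check that $H_F$ belongs to the class in Theorem~\ref{thm:main}.
If two graphs have exactly two vertices $x,y$ in common and both contain the edge $xy$, we say that their union is obtained by \emph{gluing along $xy$}.

\begin{lemma}\label{lem:structure}
The graph $H_F$ has properties 1--4 of Theorem~\ref{thm:main}, and a tree decomposition as in property 4 can be found in polynomial time.
\end{lemma}

\begin{proof}
Call a graph \emph{good} if it is planar, its induced cycles have length at most four, and it has a tree decomposition whose bags have at most four vertices and induce connected graphs of diameter at most two.
The graphs $K_2$, $K_3$, $C_4$, and $K_4$ are good, each with a single bag.
So is the wheel with hub $w$ and rim $pqv_1u_1$: it is planar, it has five vertices and is not a cycle, and the bags $\{w,p,q,u_1\}$ and $\{w,q,u_1,v_1\}$ decompose it.

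Gluing good graphs $G_1,G_2$ along an edge $xy$ gives a good graph.
For planarity, draw $G_2$ with $xy$ on its outer face, and insert this drawing into a face of $G_1$ incident with $xy$.
A cycle contained in neither $G_1$ nor $G_2$ passes through $x$ and $y$ nonconsecutively, so it has the chord $xy$.
The two tree decompositions combine by adding a tree edge between a bag containing $x,y$ in one and such a bag in the other.
Each bag induces the same graph as before.

We obtain $H_F$ from the edge $pq$ by gluing on, for each tail, the wheel along $pq$, the two copies of $K_4$ along $pw$ and $qw$, and then the four-cycles $u_hv_hv_{h+1}u_{h+1}$ and the triangles $u_hv_hc_h$ along the rungs $u_hv_h$ in order of level.
Hence $H_F$ is good, and this process computes its decomposition.
Since $H_F$ contains $K_4$, we get $3\le\tw(H_F)\le\ctw(H_F)\le3$.
\end{proof}

\begin{lemma}\label{lem:path}
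A prefix-connected path decomposition of $H_F$ of width four can be found in polynomial time.
\end{lemma}

\begin{proof}
For each tail in turn, list the sets
\[
\{w,s,\bar s\},\qquad \{w,t,\bar t\},\qquad \{w,u_1,v_1\},
\]
followed, for $h=1,\dots,m$, by those of the sets
\[
\{u_h,v_h,c_h\},\qquad \{u_h,v_h,u_{h+1}\},\qquad \{v_h,u_{h+1},v_{h+1}\}
\]
whose three vertices exist.
Within a tail, these sets cover all vertices and edges, and the sets containing a given vertex are consecutive.
Adding $p$ and $q$ to every set thus gives a path decomposition of $H_F$ with bags of size five.
The first three bags of a tail contain $p$ and are connected through $w$.
Each later bag of that tail has one new vertex, which is adjacent to a vertex of the preceding bag.
Hence every prefix is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in NP, since breadth-first search from each landmark shows whether a given set is resolving.
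By Theorem~\ref{thm:dimension}, the map $(F,k)\mapsto(H_F,2n+k)$ is a polynomial reduction from \VC{}.
By Lemmas~\ref{lem:structure} and~\ref{lem:path}, the graph $H_F$ has all five properties, and the reduction can output both decompositions along with it.
\end{proof}

\end{document}
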